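\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Max-min polarization of tight designs]{Max-min polarization of tight spherical designs and of the $E_8$ and Leech configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every known tight spherical design is the unique global solution of the max-min polarization problem for all sufficiently flat absolutely monotone potentials, wide Gaussians included. This gives exact solutions for the icosahedron, the $240$ roots of $E_8$, the $196560$ shortest vectors of the Leech lattice, and five of their derived codes.

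This optimality is not universal. For the Riesz $s$-potential, the Leech configuration is a strict local maximizer if $-2<s<0$ and is not even a local maximizer if $s>0$. Moreover, none of the twelve exceptional sharp codes derived from $E_8$ and the Leech lattice is a locally optimal covering. The proofs rest on a description of the infinitesimal deformations of tight designs. We also disprove a recent conjecture on universal polar dual pairs.
\end{abstract}

\maketitle

{\bf Keywords}: {\it Max-min polarization, tight spherical designs, universal polar dual pairs, Riesz potentials, covering radius, $E_8$ and Leech lattices}.
\vskip 3mm
{\bf MSC 2020}: {\it 52C17, 05B30, 31C20; 33C45, 52A40}

\section{Introduction}

Let $X$ be a configuration of $N$ points, not necessarily distinct, on the unit sphere $\Sp^{n-1}\subset\R^n$. Throughout, a {\em potential} is a function $h$ with $h^{(j)}>0$ on $[-1,1)$ for all $j\ge1$, and $h(1)$ is its possibly infinite limit at $1$. Up to an additive constant, these are the strictly absolutely monotone functions. We put
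\[
u_h(y,X):=\frac1N\sum_{x\in X}h(x\cdot y),\qquad m_h(X):=\min_{y\in\Sp^{n-1}}u_h(y,X).
\]

\begin{definition}
An $N$-point code $C$ is a {\em maximizer} for $h$ if $m_h(X)\le m_h(C)$ for every $N$-point configuration $X$. It is the {\em unique maximizer} if equality forces $X$ to be isometric to $C$. {\em Local} and {\em strict local maximizers} are defined in the same way with $X$ restricted to a neighborhood of $C$.
\end{definition}

The {\em max-min polarization problem} asks for the maximizers; see \cite[Chapter 14]{BHS}. The classical examples are the Gaussians $e^{\lambda t}$, $\lambda>0$, and the Riesz potentials
\[
h_s(t):=\operatorname{sgn}(s)\,(2-2t)^{-s/2},\qquad s>-2,\ s\neq0 .
\]
For $s=-1$ one minimizes the largest sum of distances to $X$, and $s\to\infty$ leads to the best covering problem.

Few solutions are known. On the circle the regular polygons are optimal, by work that began with Stolarsky \cite{Sto} and continued through Ambrus, Ball, and Erd\'elyi \cite{ABE} to Hardin, Kendall, and Saff \cite{HKS}. Borodachov \cite{B-simplex} proved the optimality of the regular simplex in every dimension. The cross-polytope was shown to be optimal among centered codes in \cite{BDHSS-JMAA}. A spherical $\tau$-design is trivially optimal for polynomials of degree at most $\tau$, since its potential is then constant. Beyond that polynomial case, we know of no exact solution for a code derived from $E_8$ or the Leech lattice.

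These codes are the natural candidates. They minimize energy for every potential by Cohn and Kumar \cite{CK}, and the tight designs among them also solve the min-max polarization problem \cite{B-minmax}. The numbers $m_h(C)$ were computed in \cite{BDHSS-Sharp}. Most recently, Borodachov, Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova \cite{Pairs} completed the proof that each known tight design $C$ belongs to a {\em universal polar dual pair} $(C,D)$. This means that, for every $h$, the minima of $u_h(\cdot,C)$ are exactly the points of $D$, and those of $u_h(\cdot,D)$ are exactly the points of $C$. The pairs for $n\ge3$ and strength $\tau\ge2$ appear in Table \ref{tab}. These results evaluate $m_h(C)$, but do not compare it with other configurations. Our aim is to make that comparison.

\begin{table}[ht]
\begin{tabular}{|c|c|c|l|l|}
\hline
$n$ & $N$ & $\tau$ & Tight design $C$ & Polar dual $D$\\
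\hline\hline
$n$ & $n+1$ & 2 & simplex & $-C$\\
$n$ & $2n$ & 3 & cross-polytope & cube\\
$3^*$ & 12 & 5 & icosahedron & dodecahedron\\
6 & 27 & 4 & Schl\"afli code & $-C$\\
7 & 56 & 5 & $28$ equiangular lines & roots of $E_7$\\
$8^*$ & 240 & 7 & roots of $E_8$ & second layer of $E_8$\\
22 & 275 & 4 & McLaughlin code & $-C$\\
23 & 552 & 5 & $276$ equiangular lines & $C_{11178}\cup(-C_{11178})$\\
23 & 4600 & 7 & kissing code of the next row & $C_{47104}\cup(-C_{47104})$\\
$24^*$ & 196560 & 11 & first layer of the Leech lattice & second layer\\
\hline
\end{tabular}
\medskip
\caption{The known tight designs and their polar duals. We call the three starred codes {\em marked}.}
\label{tab}
\end{table}

Our main result is global.

\begin{theorem}\label{main}
For every tight $\tau$-design $C$ in Table \ref{tab} there exist $\varepsilon>0$ and $\rho\in(0,1)$ such that $C$ is the unique maximizer for every potential $h$ satisfying
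\begin{equation}\label{flat}
h^{(j+1)}(\rho)\le\varepsilon\,h^{(j)}(0),\qquad j=1,\dots,\tau .
\end{equation}
\end{theorem}

\begin{example}
Condition \eqref{flat} holds for $e^{\lambda t}$ when $\lambda$ is small. For fixed $s$ and small $r>0$, it holds for $\operatorname{sgn}(s)|x-ry|^{-s}$ and for $-\log|x-ry|$. Thus the Leech configuration is the only optimal way to place $196560$ sources on $\Sp^{23}$ so as to illuminate a small concentric sphere. Singular potentials are allowed as well: for any potential $g$, condition \eqref{flat} holds for $g+Ke^{\lambda t}$ with $\lambda$ small and $K$ large.
\end{example}

In contrast with energy, the answer depends on the potential. For the Leech configuration we find the exact Riesz exponent at which local optimality is lost.

\begin{theorem}\label{riesz}
{\rm (a)} The icosahedron, the roots of $E_8$, and the Leech configuration are strict local maximizers for every potential with
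\begin{equation}\label{stieltjes}
h'(t)=\int_{(1,\infty)}\frac{d\nu(z)}{z-t},
\end{equation}
where $\nu$ is a nonzero positive measure. This includes $h_s$ for all $-2<s<0$, and $-\log|x-ry|$ for all positive $r\ne1$.

{\rm (b)} The Leech configuration is not a local maximizer for $h_s$ for any $s>0$.
\end{theorem}

At the steep end, optimality fails for all the exceptional sharp codes derived from the two lattices. Their parameters $(n,N)$ are
\begin{equation}\label{twelve}
\begin{gathered}
(5,16),\ (6,27),\ (7,56),\ (8,240),\ (21,112),\ (21,162),\\
(22,100),\ (22,275),\ (22,891),\ (23,552),\ (23,4600),\ (24,196560).
\end{gathered}
\end{equation}

\begin{theorem}\label{cover}
Each code in \eqref{twelve} has arbitrarily small perturbations with strictly smaller covering radius. Hence it is not a maximizer for $e^{\lambda t}$ or $h_s$ when $\lambda$ or $s$ is large. The four codes of strength $3$ in \eqref{twelve} are not maximizers for any potential.
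\end{theorem}

\begin{remark}
The constant $\varepsilon$ in Theorem \ref{main} comes from a compactness argument and we do not estimate it. We do not prove that the local maxima in Theorem \ref{riesz}(a) are global, and the logarithmic case $s=0$ remains open.
\end{remark}

To bound $m_h(X)$ from above, we average $u_h(\cdot,X)$ over a displaced and reweighted copy of $D$. The main point is that $D$ detects every deformation of $C$ other than a rotation. The deformations that are hardest to detect are divergence-free polynomial vector fields, and the quadratic ones cause the instabilities above.

Averaging over the holes of a highly symmetric configuration is familiar from the work of Sch\"urmann and Vallentin \cite{SV} on lattice coverings. Our proof of the first assertion of Theorem \ref{cover} is a spherical counterpart of the theory of covering pessima of Dutour Sikiri\'c, Sch\"urmann, and Vallentin \cite{DSV}. Combining two orbits into a cubature formula of higher degree is a classical device; see Goethals and Seidel \cite{GS}.

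The paper is organized as follows. Section \ref{prel} collects the facts we need about tight designs and their duals. Section \ref{deform} describes the infinitesimal deformations. Theorems \ref{main}, \ref{riesz}, and \ref{cover} are proved in Sections \ref{global}, \ref{local}, and \ref{steep}. Section \ref{counter} gives a counterexample to \cite[Conjecture 1.17]{Pairs}.

\section{Preliminaries}\label{prel}

\subsection{Notation}
We write $\av{f}_A$ for the average of $f$ over a finite set $A$, and $\av f$ for its average over $\Sp^{n-1}$. Let $\Pi_j$ be the space of polynomials of degree at most $j$, restricted to the sphere, and let $H_j$ be the space of homogeneous harmonic polynomials of degree $j$. A set $A$ is a $\tau$-design if $\av f_A=\av f$ on $\Pi_\tau$. We denote by $P_j$ and $R_j$ the Gegenbauer polynomials for $\R^n$ and $\R^{n+2}$, with $P_j(1)=R_j(1)=1$. Recall that $P_j'$ is a positive multiple of $R_{j-1}$. Let $\mu$ be the probability measure on $[-1,1]$ proportional to $(1-t^2)^{(n-3)/2}dt$.

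For a short vector $v\perp x$ we put $x\oplus v:=\sqrt{1-|v|^2}\,x+v$. The Euclidean and spherical gradients are $\nabla$ and $\nabla_S$. If $Y$ is a homogeneous polynomial vector field of degree $r$, the divergence theorem gives
\begin{equation}\label{div}
\av{\dv Y}=(n+r-1)\av{x\cdot Y}.
\end{equation}

\subsection{Tight designs}
Let $C$ be a tight $\tau$-design and put $k:=\lfloor\tau/2\rfloor$. The following facts are in \cite[Section 5]{DGS}. The code $C$ is not a $(\tau+1)$-design, and exactly $k$ numbers in $(-1,1)$ occur as its inner products. If $\tau$ is even, then $-1$ does not occur. If $\tau$ is odd, then $C=-C$ and the $k$ numbers are the zeros of $R_k$. Consequently every function on $C$ is the restriction of an element of $\Pi_k$ when $\tau$ is even, and of $\Pi_{k+1}$ when $\tau$ is odd.

For each row of Table \ref{tab}, every $\tau$-design of $N$ points, counted with multiplicity, is isometric to $C$; see \cite{DGS}, \cite{BS}, and \cite[Appendix A]{CK}.

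\subsection{Universal minima and derived codes}
We summarize what we use from \cite{BDHSS-JMAA,BDHSS-Sharp,Pairs}; see in particular Theorems 1.9, 1.10, 1.13, 2.3, and 3.2 and Tables 1, 2, and 4 of \cite{Pairs}.

\begin{theorem}\label{known}
Let $C$ be a code of strength $\tau$ from Table \ref{tab} or \eqref{twelve}, and put $k=\lfloor\tau/2\rfloor$.

{\rm (a)} There is a finite set of {\em nodes} in $[-1,1)$ such that, for every potential $h$, the set $D$ of minima of $u_h(\cdot,C)$ consists exactly of the points whose inner products with $C$ are all nodes. Every node occurs for every $y\in D$, and the functional $Q[f]:=\av{f(x\cdot y)}_{x\in C}$ does not depend on $y\in D$.

{\rm (b)} For even $\tau$ the nodes are $-1$ and $k$ further points. For odd $\tau$ and unmarked $C$ they are the zeros of $P_{k+1}$. For marked $C$ there are $k+2$ nodes, symmetric about $0$, with squares
\[
\tfrac13\big(1\pm\tfrac2{\sqrt5}\big)\quad(n=3),\qquad 0,\tfrac18,\tfrac12\quad(n=8),\qquad 0,\tfrac1{24},\tfrac16,\tfrac38\quad(n=24).
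\]

{\rm (c)} For the pairs in Table \ref{tab}, $D$ is a $\tau$-design, and {\rm (a)} holds with $C$ and $D$ interchanged, with the same $Q$.

{\rm (d)} Suppose that exactly $m\le\tau$ numbers in $(-1,1)$ occur as inner products of a unit vector $y$ with a $\tau$-design. Then each of the corresponding $m$ {\em layers} of the design is a $(\tau+1-m)$-design in its {\em parallel} $\{x\in\Sp^{n-1}:x\cdot y=t\}$.
\end{theorem}

\subsection{A cubature formula supported on $C\cup D$}
For a $\tau$-design $A$ put
\[
T_A(y):=\av{(x\cdot y)^{\tau+1}}_{x\in A}-\av{(x\cdot y)^{\tau+1}}\in H_{\tau+1}.
\]
If $(C,D)$ is in Table \ref{tab}, then $T_C\neq0$. Since $(1+t)^{\tau+1}$ is a limit of potentials, $T_C$ attains its minimum at each point of $D$. Hence
\begin{equation}\label{Tneg}
T_C<0\quad\text{on } D .
\end{equation}

\begin{lemma}\label{union}
For each pair in Table \ref{tab} there is $\theta\in(0,1)$ such that
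\begin{equation}\label{cub}
\av f=\theta\av f_C+(1-\theta)\av f_D,\qquad f\in\Pi_{\tau+1}.
\end{equation}
For the marked pairs, both averages vanish on $H_{\tau+2}$ and $H_{\tau+3}$, so \eqref{cub} holds on $\Pi_{\tau+3}$.
\end{lemma}

\begin{proof}
It suffices to show that $T_D$ is a negative multiple of $T_C$. For $\tau$-designs $A$ and $B$, the inner product of $T_A$ and $T_B$ as symmetric tensors is
\begin{equation}\label{gamma}
\gamma(A,B)=\av{T_A}_B=\av{q(x\cdot y)}_{A\times B}-\int q\,d\mu ,
\end{equation}
where $q$ is any monic polynomial of degree $\tau+1$. By \eqref{Tneg} we have $\gamma(C,D)<0$, so only proportionality needs proof.

If $\tau$ is even, then $T_D=T_{-C}=-T_C$. The reflection groups of types $B_n$, $H_3$, $E_7$, $E_8$ have basic invariants of degrees $(2,4,6,\dots)$, $(2,6,10)$, $(2,6,8,\dots)$, $(2,8,12,\dots)$. Each therefore has a one-dimensional space of harmonic invariants of degree $\tau+1$, and the second and fourth have none of degree $\tau+2$ or $\tau+3$. This settles four more rows.

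For the Leech lattice, the theta series with coefficient $f\in H_{12}$ is a cusp form of weight $24$ vanishing to order two. It is thus a multiple of the square of the discriminant form, whose first coefficients are $1$ and $-48$. So the sum of $f$ over the second layer is $-48$ times its sum over the first. For $f\in H_{14}$ the series is zero, as there is no such form of weight $26$, and for $f\in H_{13}$ it is zero by parity. This is Venkov's argument; see \cite[Chapter 18]{CS}.

In the two remaining rows $\tau+1$ is even, so $T_D=T_{D_0}$ with $D_0=C_{11178}$ or $C_{47104}$. These $\tau$-designs are the layers of Leech vectors of norm $4$ having inner product $2$ with a fixed vector of norm $6$, respectively $1$ with a fixed vector of norm $4$. Their cosines lie among $(3r-2)/10$, respectively $(4r-1)/15$, with $r\in\{4,2,1,0,-1,-2\}$. We apply \eqref{gamma} with the following polynomials, which vanish at all the relevant inner products:
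\[
\begin{array}{c|ccc}
N & (C,C) & (C,D_0) & (D_0,D_0)\\ \hline
552 & t^2(t^2-1)(t^2-\frac1{25}) & t^4(t^2-\frac3{25}) & \prod_r\big(t-\frac{3r-2}{10}\big)\\[2pt]
4600 & t^4(t^2-1)(t^2-\frac19) & t^4(t^2-\frac15)(t^2-\frac1{45}) & t^2\prod_r\big(t-\frac{4r-1}{15}\big)
\end{array}
\]
For $n=23$ the numbers $23\int t^{2j}d\mu$, $j=1,\dots,4$, are $1,\frac3{25},\frac1{45},\frac7{1305}$. The three values of $\gamma$ are therefore
\[
\tfrac{352}{129375}\big(1,-\tfrac18,\tfrac1{64}\big)\qquad\text{and}\qquad \tfrac{352}{1350675}\big(1,-\tfrac4{25},\tfrac{16}{625}\big).
\]
In both cases equality holds in the Cauchy--Schwarz inequality.
\end{proof}

\section{Infinitesimal deformations of tight designs}\label{deform}

Let $C\subset\Sp^{n-1}$ be a tight $\tau$-design with $n\ge3$ and $\tau\ge2$, and put $k=\lfloor\tau/2\rfloor$.

\begin{definition}
A {\em displacement} of $C$ is a family $\delta=(\delta_x)_{x\in C}$ with $\delta_x\perp x$. We set $\|\delta\|^2:=\av{|\delta_x|^2}_C$ and
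\[
L_\delta(f):=\av{\delta_x\cdot\nabla f(x)}_{x\in C},\qquad K_j:=\{\delta: L_\delta=0\text{ on }\Pi_j\}.
\]
Finally, $V_j^\delta(y)$ denotes the value of $L_\delta$ at the polynomial $x\mapsto(x\cdot y)^j$.
\end{definition}

Thus $K_j$ consists of the displacements that preserve the $j$-design property to first order. If $\delta\in K_{j-1}$, then $V_j^\delta$ is harmonic. Moreover, $L_\delta(V_j^\delta)$ is the squared norm of the tensor $L_\delta(x^{\otimes j})$, so
\begin{equation}\label{pos}
L_\delta(V_j^\delta)>0\qquad\text{for }\delta\in K_{j-1}\setminus K_j .
\end{equation}

Let $\Xi_i$ be the space of vector fields $\xi$ with components in $H_i$ and $x\cdot\xi(x)\equiv0$. Applying the Laplacian to this identity shows that $\dv\xi=0$. We have $\Xi_0=0$, and $\Xi_1$ is the space of infinitesimal rotations. Put $\Xi_{\le i}:=\Xi_1\oplus\dots\oplus\Xi_i$. Restriction to a $2k$-design preserves the $L^2$ norm on $\Xi_{\le k}$, so we may regard this space as a space of displacements. By \eqref{div},
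\begin{equation}\label{hook}
\av{\xi\cdot\nabla f}=0\ \text{ for all }\xi\in\Xi_i\text{ and all polynomials }f,\qquad\text{whence}\qquad \Xi_{\le i}\subset K_{\tau+1-i}.
\end{equation}

\begin{lemma}\label{invariant}
For any functions $\phi,\psi$ on $[-1,1]$, the quadratic form
\[
\xi\mapsto\av{\phi(x\cdot y)\,\xi(x)\cdot\xi(y)+\psi(x\cdot y)\,(\xi(x)\cdot y)(\xi(y)\cdot x)}_{C\times C}
\]
on $\Xi_{\le k}$ is invariant under $O(n)$.
\end{lemma}

\begin{proof}
Replace $\phi$ and $\psi$ by their interpolants of degree at most $k-1$ at the $k$ inner products in $(-1,1)$. The new kernel has degree at most $2k$ in each variable, so its average over $C\times C$ is a double integral over the sphere. The replacement only affects the terms with $y=\pm x$, for which $\xi(x)\cdot y=0$. It changes the form by multiples of $\av{|\xi(x)|^2}_C$ and $\av{\xi(x)\cdot\xi(-x)}_C$, which are also integrals over the sphere.
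\end{proof}

\begin{lemma}\label{split}
Every $\delta\in K_{k+1}$ can be written as $\xi+z$, where $\xi\in\Xi_{\le k}$ and $z$ is a displacement whose components are orthogonal to $\Pi_k$ on $C$. If $\tau$ is even, then $z=0$.
\end{lemma}

\begin{proof}
Project the components of $\delta$ orthogonally onto the restriction of $\Pi_k$ to $C$. This gives $\delta=\xi+z$, where $\xi=\sum_{i=0}^k\xi_i$ and $\xi_i$ has components in $H_i$. For every polynomial $f$ on $\R^n$ of degree at most $k+1$,
\[
0=L_\delta(f)=\av{\xi\cdot\nabla f}_C=\av{\xi\cdot\nabla f}.
\]
Write $x\cdot\xi_i=A_i+c_i|x|^2\dv\xi_i$, with $c_i=1/(n+2i-2)$ and $A_i\in H_{i+1}$. Taking $f=A_i$ and using \eqref{div}, we get $(n+2i)\av{A_i^2}=0$. So on the sphere $x\cdot\xi=\varphi:=\sum_ic_i\dv\xi_i$. Taking $f=(|x|^2-1)\varphi$ gives $\av{\varphi^2}=0$. Hence $\dv\xi_i=0$ and $\xi_i\in\Xi_i$ for all $i$, and $z_x\perp x$. For even $\tau$, every function on $C$ comes from $\Pi_k$, so $z=0$.
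\end{proof}

\begin{lemma}\label{top}
Let $\tau=2k+1$, and let $z\neq0$ be a displacement whose components are orthogonal to $\Pi_k$ on $C$. Put
\[
G(y):=\av{(x\cdot y)^k(z_x\cdot y)\,x}_{x\in C},\qquad f(y):=y\cdot G(y)=\frac{V_{k+2}^z(y)}{k+2}.
\]
Then $G$ vanishes on $C$, $\dv G=0$, and $f$ is a nonzero element of $H_{k+2}$.
\end{lemma}

\begin{proof}
Let $y\in C$. The terms with $x=\pm y$ vanish, so we may replace $t^k$ by its interpolant of degree at most $k-1$ at the other inner products. The resulting average is zero by the orthogonality assumption. For the same reason,
\[
\dv G=\av{k(x\cdot y)^{k-1}(z_x\cdot y)+(x\cdot y)^k(z_x\cdot x)}_{x\in C}=0 .
\]
Since $z\in K_{k+1}$, the polynomial $f$ is harmonic. Finally, $\nabla f(y)=\av{(x\cdot y)^{k+1}z_x}_C+(k+1)G(y)$, so $L_z(f)$ is the squared norm of the tensor $\av{z_x\otimes x^{\otimes(k+1)}}_C$. If this tensor were zero, the components of $z$ would be orthogonal to $\Pi_{k+1}$, and hence to all functions on $C$.
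\end{proof}

We can now determine the upper part of the filtration. The case $i=1$ below is an infinitesimal form of the rigidity of tight designs in the sense of Bannai \cite{Ban}.

\begin{proposition}\label{filtration}
For $1\le i\le k$ we have $K_{\tau+1-i}=\Xi_{\le i}$. In particular, $K_\tau=\Xi_1$.
\end{proposition}

\begin{proof}
For $i=k$ this follows from \eqref{hook} and Lemmas \ref{split} and \ref{top}. Assume the assertion for some $i\ge2$ and put $j=\tau+2-i$. Since $\Xi_{\le i-1}\subset K_j$, we must show that $\Xi_i\cap K_j=0$.

Let $\xi\in\Xi_i\cap K_j$. The form $L_\xi(V_j^\xi)$ is that of Lemma \ref{invariant} with $\phi=(t^j)'$ and $\psi=(t^j)''$. By \eqref{pos}, all images of $\xi$ under $O(n)$ therefore lie in $K_j$. Consequently, for each nonzero $a\in\R^n$, the homogeneous polynomial
\[
F(x):=(a\cdot x)^{j-1}\,\big(a\cdot\xi(x)\big)
\]
of degree $\tau+1$ has average zero on every isometric copy of $C$. Since $\av F=0$ by \eqref{hook} and $C$ is a $\tau$-design, the component of $F$ in $H_{\tau+1}$ has the same property. The elements of $H_{\tau+1}$ with this property form an $O(n)$-invariant subspace. It is proper because $C$ is not a $(\tau+1)$-design, so it is zero. Thus the irreducible polynomial $|x|^2$ divides $F$, and hence divides the harmonic polynomial $a\cdot\xi$. This forces $a\cdot\xi=0$.
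\end{proof}

We call a function $W$ on the sphere {\em singular on $D$} if $W$ and $\nabla_SW$ both vanish on $D$. The next theorem says that the polar dual detects the leading effect of every displacement.

\begin{theorem}\label{detect}
Let $(C,D)$ be a pair from Table \ref{tab}, let $1\le j\le\tau$, and let $\delta\in K_{j-1}\setminus K_j$. Then no element of $V_j^\delta+\Pi_{j-1}$ is singular on $D$.
\end{theorem}

\begin{proof}
Suppose that $W\in V_j^\delta+\Pi_{j-1}$ is singular on $D$. Note that $W\ne0$, because $V_j^\delta$ is a nonzero element of $H_j$.

{\bf Case 1:} $j\le k+1$. On the sphere write $W=W_1+W_0$, with $W_1$ and $W_0$ homogeneous of degrees $k+1$ and $k$. At $y\in D$ the gradient of this polynomial is radial, and Euler's identity gives $y\cdot\nabla W=(k+1)W_1+kW_0=-W_0$. Thus
\[
\nabla W_1+\nabla W_0+W_0\,y=0\quad\text{on }D .
\]
Take the inner product with $\nabla W_0$ and average over the $2k$-design $D$. The first term is odd, and we obtain $\av{|\nabla W_0|^2}+k\av{W_0^2}=0$. So $W_0=0$. Then $\av{|\nabla W_1|^2}=\av{|\nabla W_1|^2}_D=0$, a contradiction.

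{\bf Case 2:} $\tau=2k+1$ and $j=k+2$. By Lemma \ref{split} and \eqref{hook}, $V_j^\delta=V_j^z$ with $z\neq0$ as in Lemma \ref{top}. Since $D=-D$, we may keep only the part of $W$ of parity $j$. After scaling, we may assume that $W=f+|y|^2w$ with $w$ homogeneous of degree $k$. Then $\nabla W=0$ on $D$. The polynomial $G\cdot\nabla W$ has degree $\tau+1$ and vanishes on $C\cup D$, so its integral is zero by \eqref{cub}. But \eqref{div}, applied to $WG$, gives
\[
\av{G\cdot\nabla W}=(n+2k+2)\av{Wf}=(n+2k+2)\av{f^2}>0 .
\]

{\bf Case 3:} $j=\tau+2-i$ with $2\le i\le k$. By Proposition \ref{filtration}, $\delta$ is the restriction of some $\xi\in\Xi_{\le i}$. The function $\xi\cdot\nabla W\in\Pi_{\tau+1}$ has integral zero and vanishes on $D$. Hence $L_\delta(W)=0$ by \eqref{cub}. However, $L_\delta(W)=L_\delta(V_j^\delta)>0$ by \eqref{pos}.
\end{proof}

\section{Global optimality for flat potentials}\label{global}

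\begin{proof}[Proof of Theorem \ref{main}]
Fix a norm on $\Pi_\tau$. By compactness there are $c,r>0$ such that every $V\in\Pi_\tau$ with $\av V=0$ satisfies $V\le-c\|V\|$ on some cap of radius $r$. Choose $\rho\in(0,1)$ larger than all the nodes, and so close to $1$ that $N$ caps of the form $\{y:x\cdot y>\rho\}$ cannot cover a cap of radius $r$.

Suppose that no $\varepsilon$ works. Then there is a sequence of potentials $h$ satisfying \eqref{flat} with $\varepsilon\to0$, and of configurations $X$ not isometric to $C$, such that $m_h(X)\ge m_h(C)$. We suppress the index and pass to subsequences freely. Normalize so that $h^{(\tau+1)}(\rho)=1$, and write
\[
h(t)=\sum_{j=0}^\tau a_jt^j+g(t),\qquad a_j=\frac{h^{(j)}(0)}{j!}.
\]
Taylor's theorem gives $|g|,|g'|,|g''|\le1$ on $[-1,\rho]$. By \eqref{flat},
\begin{equation}\label{scales}
a_j\to\infty\quad(1\le j\le\tau),\qquad a_{j+1}/a_j\to0\quad(1\le j<\tau).
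\end{equation}
Put $A:=\sum_ja_j\int t^jd\mu$ and
\[
V(y):=\sum_{j=1}^\tau a_j\Big(\av{(x\cdot y)^j}_{x\in X}-\av{(x\cdot y)^j}_{x\in C}\Big).
\]
Then $\av V=0$, and
\[
u_h(y,X)=A+V(y)+u_g(y,X),\qquad m_h(C)=A+Q[g].
\]

{\bf Step 1: $X$ approaches $C$.} By the choice of $\rho$ there is a point $y$ with $V(y)\le-c\|V\|$ and $x\cdot y\le\rho$ for all $x\in X$. Hence $A-c\|V\|+1\ge m_h(X)\ge A-1$, that is,
\begin{equation}\label{bounded}
\|V\|\le2/c .
\end{equation}
We have $t^i=\sum_{j\le i}c_{ij}P_j(t)$ with $c_{ij}\ge0$ and $c_{jj}>0$. For $1\le j\le\tau$, the component of $V$ in $H_j$ is $\big(\sum_{i\ge j}a_ic_{ij}\big)\av{P_j(x\cdot y)}_{x\in X}$. By \eqref{scales} and \eqref{bounded}, every limit of the configurations $X$ is a $\tau$-design, and hence a copy of $C$.

Label $X=\{x':x\in C\}$ and move it by an isometry so as to minimize $\sum|x'-x|^2$. Then $x'=x\oplus\sigma\delta_x'$ with $\|\delta'\|=1$ and $0<\sigma\to0$. Minimality implies that $\delta'\perp\Xi_1$. We may assume that $\delta'\to\delta$.

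{\bf Step 2: $D$ detects $V$.} By Proposition \ref{filtration}, $\delta\notin K_\tau$. So $\delta\in K_{j-1}\setminus K_j$ for some $j$ with $1\le j\le\tau$. The terms of $V$ with index below $j$ lie in $\Pi_{j-1}$, and those with index above $j$ are $o(a_j\sigma)$ by \eqref{scales}. Hence
\[
V\in a_j\sigma\big(V_j^\delta+o(1)\big)+\Pi_{j-1}.
\]
Consider the seminorm $J(W):=\av{W^2+|\nabla_SW|^2}_D^{1/2}$ on $\Pi_\tau$. By Theorem \ref{detect}, the $J$-distance from $V_j^\delta$ to $\Pi_{j-1}$ is positive. Therefore $J:=J(V)$ satisfies
\begin{equation}\label{jet}
J/\sigma\to\infty .
\end{equation}

{\bf Step 3: a test measure.} For $y\in D$ put
\[
\omega_y:=1-\frac{\sigma}{J}V(y),\qquad y':=y\oplus\Big(-\frac{\sigma}{J}\nabla_SV(y)\Big).
\]
Both $\omega_y-1$ and $y'-y$ are $O(\sigma)$. Since $D$ is a $\tau$-design, $\av V_D=0$. So the weights $\omega_y$ are positive and have average $1$. By Taylor's theorem and \eqref{bounded},
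\[
\av{\omega_yV(y')}_D=-\sigma J+O(\sigma^2).
\]

Next regard $\av{\omega_y\,g(x'\cdot y')}_{C\times D}$ as a function of the points $x'$ and $y'$ and of weights with average $1$. Its second derivatives are uniformly bounded near $x'=x$, $y'=y$, $\omega_y=1$. This point is critical, by polar duality. Indeed, $u_g(\cdot,D)$ and $u_g(\cdot,C)$ differ from the corresponding $h$-potentials by constants. So the first is minimal at each point of $C$, and the second is minimal, and in particular constant, on $D$. Consequently
\[
\av{\omega_y\,u_g(y',X)}_D=Q[g]+O(\sigma^2).
\]
Adding the two estimates, we obtain
\[
m_h(X)\le\av{\omega_y\,u_h(y',X)}_D=m_h(C)-\sigma J+O(\sigma^2).
\]
By \eqref{jet} the right-hand side is eventually smaller than $m_h(C)$, a contradiction.
\end{proof}

\section{Riesz polarization of the $E_8$ and Leech configurations}\label{local}

In this section $(C,D)$ is a marked pair, $\tau=2k+1$, and $h$ is an arbitrary potential unless stated otherwise.

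\subsection{The first variation}
For a displacement $\delta$ put
\[
W^\delta(y):=\av{h'(x\cdot y)\,\delta_x\cdot y}_{x\in C}\quad(y\in D),\qquad Z_j(y):=\av{P_j'(x\cdot y)\,\delta_x\cdot y}_{x\in C}.
\]
Then $Z_j\in H_j$, and $Z_j=0$ exactly when $L_\delta$ vanishes on $H_j$.

\begin{lemma}\label{first}
There are positive numbers $p_1,\dots,p_{k+2}$, independent of $\delta$, such that $W^\delta=\sum_jp_jZ_j$ on $D$. If $W^\delta=0$ on $D$, then $\delta\in\Xi_{\le k}$.
\end{lemma}

\begin{proof}
We use the interpolation argument of \cite{CK}. Interpolate $h'$ at the $k+2$ nodes, taken in increasing order. In Newton's formula all divided differences are positive. Each partial product consists of factors $t+\beta$ with $\beta\ge0$ and at most one of the following polynomials, where $\widetilde R_j$ is the monic multiple of $R_j$:
\begin{align*}
n=3:&\quad t^2-\beta^2=\widetilde R_2+\big(\tfrac15-\beta^2\big),\qquad \beta^2=\tfrac13\big(1-\tfrac2{\sqrt5}\big)<\tfrac15;\\
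n=8:&\quad t^3-\tfrac18t=\widetilde R_3+\tfrac18t;\\
n=24:&\quad t^3-\tfrac1{24}t=\widetilde R_3+\tfrac{11}{168}t,\qquad t\big(t^2-\tfrac1{24}\big)\big(t^2-\tfrac16\big)=\widetilde R_5+\tfrac5{48}\widetilde R_3+\tfrac5{2016}t .
\end{align*}
Nonnegative combinations of the $R_j$ are closed under multiplication. Hence the interpolant is $\sum_{j=1}^{k+2}p_jP_j'$ with all $p_j>0$, which proves the first assertion.

Now suppose that the polynomial $W:=\sum_jp_jZ_j$ vanishes on $D$. For $j<k$ we have $p_j\av{Z_j^2}=\av{WZ_j}_D=0$. If $y\in C$, only the points $x$ with $R_k(x\cdot y)=0$ contribute to $Z_j(y)$. The three-term recurrence for the $R_j$ then shows that on $C$
\[
Z_{k+1}=0,\qquad Z_{k+2}=-\kappa Z_k,\qquad\text{with }\kappa>0 .
\]
Applying \eqref{cub} to $WZ_k$, we find that $p_k\av{Z_k^2}=\theta(p_k-\kappa p_{k+2})\av{Z_k^2}$. Therefore $Z_k=0$, and $W$ vanishes on $C$ as well. Since $W^2\in\Pi_{\tau+3}$, Lemma \ref{union} gives $W=0$. Thus $\delta\in K_{k+2}=\Xi_{\le k}$.
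\end{proof}

\subsection{The second variation}
All the second derivatives we need are values of one functional,
\[
\Lambda(v):=Q\big[(1-t^2)v'(t)-(n-1)\,t\,v(t)\big].
\]

\begin{lemma}\label{Lambda}
The functional $\Lambda$ vanishes on polynomials of degree less than $\tau$. If $v^{(j)}>0$ on $[-1,1)$ for all $j\ge0$, then $\Lambda(v)>0$.
\end{lemma}

\begin{proof}
If $\varphi'=v$, then $\Lambda(v)$ is the spherical Laplacian of $u_\varphi(\cdot,C)$ at a point of $D$. This gives the first assertion, and shows that $\Lambda(v)\ge0$ when $\varphi$ is a potential. For $\varphi=(1+t)^{\tau+1}$ the Laplacian is a negative multiple of $T_C$, so $\Lambda((1+t)^\tau)>0$ by \eqref{Tneg}. If $v$ satisfies the hypothesis, then so does $v-c(1+t)^\tau$ for small $c>0$. Hence $\Lambda(v)>0$.
\end{proof}

For displacements $\delta$ of $C$ and $\eta$ of $D$ put
\[
E(\delta,\eta):=\av{h\big((x\oplus\delta_x)\cdot(y\oplus\eta_y)\big)}_{C\times D}.
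\]
By Theorem \ref{known}(d), the layers of either code about a point of the other are $2$-designs. So the Hessian of either potential at its minima is $a$ times the identity, where
\[
a:=\frac{\Lambda(h')}{n-1}>0 .
\]
Up to terms of third order, we therefore have
\begin{equation}\label{taylor}
E(\delta,\eta)=m_h(C)+\frac a2\big(\|\delta\|^2+\|\eta\|^2\big)+B(\delta,\eta),
\end{equation}
where
\[
B(\delta,\eta):=\av{h'(x\cdot y)\,\delta_x\cdot\eta_y+h''(x\cdot y)(\delta_x\cdot y)(\eta_y\cdot x)}_{C\times D}.
\]

\begin{lemma}\label{mixed}
If $\xi=\xi_1+\dots+\xi_k$ with $\xi_i\in\Xi_i$, then
\[
B(\xi,\xi)=-\frac1{n-1}\sum_{i=1}^k\Lambda(R_{i-1}h')\,\|\xi_i\|^2 .
\]
\end{lemma}

\begin{proof}
Fix $x\in\Sp^{n-1}$. The harmonic polynomial $y\mapsto\xi_i(y)\cdot x$ has spherical gradient $-\xi_i(x)$ at $y=x$, as one sees by differentiating $y\cdot\xi_i(y)=0$. In its decomposition under the stabilizer of $x$, the component of degree one is therefore $-(\xi_i(x)\cdot y)R_{i-1}(x\cdot y)$. So the average of $(\xi(x)\cdot y)(\xi(y)\cdot x)$ over the parallel $\{y:x\cdot y=t\}$ is
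\begin{equation}\label{parallel}
-\frac{1-t^2}{n-1}\sum_iR_{i-1}(t)\,\xi(x)\cdot\xi_i(x).
\end{equation}
The corresponding average of $\xi(x)\cdot\xi(y)$ is $\sum_iP_i(t)\,\xi(x)\cdot\xi_i(x)$. Both have degree at most $2k$ in $x$.

We claim that $B(\xi,\xi)$ is $O(n)$-invariant. Replace $h'$ and $h''$ by their interpolants at the nodes, which have degree at most $k+1$. The kernel then has degree at most $\tau+1$ in $y$. By \eqref{cub}, its average over $C\times D$ is a combination of its averages over $C\times C$ and $C\times\Sp^{n-1}$. The first is invariant by Lemma \ref{invariant}. By the preceding paragraph, the second is a double integral over the sphere. This proves the claim.

Averaging over $O(n)$ now gives $B(\xi,\xi)=Q[\alpha h'+\beta h'']$. Here $\alpha(t)$ and $\beta(t)$ are the averages of $\xi(x)\cdot\xi(y)$ and $(\xi(x)\cdot y)(\xi(y)\cdot x)$ over all pairs with $x\cdot y=t$. With $R:=\sum_i\|\xi_i\|^2R_{i-1}$, formula \eqref{parallel} gives $\beta=-(1-t^2)R/(n-1)$. Applying \eqref{hook} to $x\mapsto\varphi(x\cdot y)(\xi(y)\cdot x)$ shows that $\int(\varphi\alpha+\varphi'\beta)\,d\mu=0$ for every polynomial $\varphi$. Integrating by parts, we get
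\[
\alpha=-\frac{(1-t^2)R'-(n-1)tR}{n-1}.
\]
Hence $Q[\alpha h'+\beta h'']=-\Lambda(Rh')/(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}{\rm (a)}]
Suppose that configurations $X\to C$, not isometric to $C$, satisfy $m_h(X)\ge m_h(C)$. As in Section \ref{global}, we may write $X=\{x\oplus\sigma\delta_x'\}$, where $0<\sigma\to0$ and $\delta'\to\delta$, with $\|\delta\|=1$ and $\delta\perp\Xi_1$.

For $y\in D$ we have $u_h(y,X)=m_h(C)+\sigma W^\delta(y)+o(\sigma)$, so $W^\delta\ge0$ on $D$. Also $\av{W^\delta}_D=0$, since \eqref{taylor} has no linear term. Thus $W^\delta=0$ on $D$, and Lemma \ref{first} gives $\delta=\xi=\xi_2+\dots+\xi_k$. We now move $D$ by the same field. By \eqref{taylor} and Lemma \ref{mixed},
\[
m_h(X)\le E(\sigma\delta',\sigma\xi)=m_h(C)-\frac{\sigma^2}{n-1}\sum_{i=2}^k\Lambda\big((R_{i-1}-1)h'\big)\|\xi_i\|^2+o(\sigma^2).
\]
The quotient $(R_{i-1}(t)-R_{i-1}(z))/(z-t)$ is a polynomial in $t$ of degree less than $\tau$. So \eqref{stieltjes} and Lemma \ref{Lambda} give
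\[
\Lambda\big((R_{i-1}-1)h'\big)=\int\big(R_{i-1}(z)-1\big)\,\Lambda\Big(\frac1{z-t}\Big)\,d\nu(z)>0,
\]
because $R_{i-1}(z)>1$ for $z>1$ and $i\ge2$. This is a contradiction.

For $-2<s<0$, the derivative $h_s'$ is a positive multiple of $(1-t)^{-\gamma}$ with $\gamma=1+s/2\in(0,1)$, and
\[
(1-t)^{-\gamma}=\frac{\sin\pi\gamma}{\pi}\int_1^\infty\frac{(z-1)^{-\gamma}}{z-t}\,dz .
\]
For $-\log|x-ry|$, the measure $\nu$ is a point mass at $(1+r^2)/(2r)$.
\end{proof}

\subsection{Instability of the Leech configuration for $s>0$}
Here we must raise all $16773120$ minima at once. This is possible because the layers of the Leech configuration about a point of $D$ are $5$-designs.

\begin{proof}[Proof of Theorem \ref{riesz}{\rm (b)}]
Let $h=h_s$ with $s>0$, and put $b:=-\Lambda(th')/(n-1)$. The functions $(1+t)h'$ and $(1-t)h'$ have positive derivatives of every order $j\ge1$, the second being a positive multiple of $(1-t)^{-s/2}$. Since $\Lambda$ annihilates constants, Lemma \ref{Lambda} gives $\Lambda((1\pm t)h')>0$. That is,
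\begin{equation}\label{ab}
|b|<a .
\end{equation}

Fix a nonzero $\xi\in\Xi_2$ and write $\xi(x)\cdot y=x^{\mathsf T}S_yx$. The matrix $S_y$ is symmetric, traceless, and linear in $y$. Differentiating $y\cdot\xi(y)=0$ gives $S_yy=-\xi(y)/2$. Let $y$ be a unit vector and let $v\perp y$. As $x$ runs over the parallel $\{x:x\cdot y=t\}$, a direct computation gives the following averages:
\begin{equation}\label{four}
\begin{aligned}
\xi(x)\cdot y&\ \mapsto\ 0,\\
\xi(x)\cdot v&\ \mapsto\ \frac{nt^2-1}{n-1}\,\xi(y)\cdot v,\\
(\xi(x)\cdot y)(x\cdot v)&\ \mapsto\ -\frac{t(1-t^2)}{n-1}\,\xi(y)\cdot v,\\
(\xi(x)\cdot y)^2&\ \mapsto\ \frac{t^2(1-t^2)}{n-1}|\xi(y)|^2+\frac{(1-t^2)^2}{n^2-1}\big(2\operatorname{tr}S_y^2-|\xi(y)|^2\big).
\end{aligned}
\end{equation}
For $y\in D$ these are also the averages over the layers of $C$, by Theorem \ref{known}(d).

Let $X_\sigma:=\{x\oplus(\sigma\xi(x)+\sigma^2\zeta_x):x\in C\}$, with a displacement $\zeta$ to be chosen. For $y\in D$ and short $v\perp y$, the first three formulas of \eqref{four} yield
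\[
u_h(y\oplus v,X_\sigma)=m_h(C)+\sigma^2\big(q_0(y)+W^\zeta(y)\big)+\sigma b\,\xi(y)\cdot v+\frac a2|v|^2+O\big((|\sigma|+|v|)^3\big),
\]
where
\[
q_0(y):=\tfrac12\av{h''(x\cdot y)(\xi(x)\cdot y)^2-(x\cdot y)\,h'(x\cdot y)\,|\xi(x)|^2}_{x\in C}.
\]
Outside any fixed neighborhood of $D$, lower semicontinuity shows that $u_h(\cdot,X_\sigma)$ exceeds $m_h(C)$ by a fixed amount for small $\sigma$. Minimizing over $v$, we obtain
\begin{equation}\label{expansion}
m_h(X_\sigma)=m_h(C)+\sigma^2\min_{y\in D}\big(q(y)+W^\zeta(y)\big)+o(\sigma^2),\qquad q(y):=q_0(y)-\frac{b^2}{2a}|\xi(y)|^2 .
\end{equation}

Replacing each layer by its parallel extends $q$ from $D$ to the whole sphere. This extension is an even element of $\Pi_4$, by the last formula of \eqref{four} and the Funk--Hecke formula for the quartic $|\xi|^2$. To integrate $q_0$, fix $x$ and average first over the points $y$ with $x\cdot y=t$. This gives
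\[
\av{q_0}=\frac{\|\xi\|^2}2\,Q\Big[\frac{1-t^2}{n-1}h''-th'\Big]=\frac a2\|\xi\|^2,\qquad\text{so}\qquad\av q=\frac{a^2-b^2}{2a}\|\xi\|^2>0
\]
by \eqref{ab}.

It remains to cancel the components of $q$ in $H_2$ and $H_4$. Let $\zeta=\nabla_S\varphi$ with $\varphi\in H_j$ and $j\in\{2,4\}$. This is a polynomial field of degree at most $5$. For $l\le7$, the average defining $Z_l$ has degree at most $11$ in $x$, so it is an integral over the sphere. By Lemma \ref{first},
\[
W^\zeta=p_j\,\frac{j(j+n-2)}{\dim H_j}\,\varphi\quad\text{on }D .
\]
A suitable sum of two such fields therefore gives $q+W^\zeta=\av q$ on $D$. Now \eqref{expansion} shows that $m_h(X_\sigma)>m_h(C)$ for all small $\sigma\ne0$.
\end{proof}

\section{Steep potentials and the covering radius}\label{steep}

Let $C$ be one of the codes \eqref{twelve}, let $D$ be its set of minima, and let $\beta$ be its largest node. The set $D$ is finite because $C$ spans $\R^n$. For the unmarked codes, the next lemma is the equality case of the Fazekas--Levenshtein bound \cite{FL}.

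\begin{lemma}\label{holes}
If $x\cdot y\le\beta$ for all $x\in C$, then $y\in D$. Thus the covering radius of $C$ is $\arccos\beta$.
\end{lemma}

\begin{proof}
It suffices to find a polynomial $q$ that is nonnegative on $[-1,\beta]$, vanishes there exactly at the nodes, and makes $u_q(\cdot,C)$ constant. The constant is then zero, as we see by evaluating on $D$.

Let $F$ be the monic polynomial whose zeros are the $m$ nodes in $(-1,1)$. For unmarked $C$ take $q=F^2/(\beta-t)$ if $\tau$ is odd, and $q=(1+t)F^2/(\beta-t)$ if $\tau$ is even. In both cases $\deg q=\tau$.

For $E_8$ and the Leech lattice, $2m=\tau+3$. Expand in monic Gegenbauer polynomials and consider the coefficient of index $\tau+1$. For $F^2/(\beta-t)$ it is $-\beta$. For $F^2$ it is
\[
e=\frac{m(2m-1)}{n+4m-4}-\sum_{F(t)=0}t^2,
\]
which equals $5/8$ and $35/48$, respectively. This coefficient vanishes for $q=F^2+(e/\beta)F^2/(\beta-t)$, so $u_q(\cdot,C)$ is constant by Lemma \ref{union}.
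\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
For $y\in D$ let $C_y:=\{x\in C:x\cdot y=\beta\}$. By Theorem \ref{known}(d), it is a $2$-design in its parallel. By \cite[Table 4]{Pairs}, its size is
\[
8,\ 10,\ 12,\ 14,\ 56,\ 81,\ 50,\ 112,\ 162,\ 100,\ 275,\ 552,
\]
in the order of \eqref{twelve}. In each case $|C_y|>n$. For $\xi\in\Xi_2$, the function $x\mapsto\xi(x)\cdot y$ has average zero on $C_y$, by the first formula of \eqref{four}.

We claim that, for some $\xi$, this function does not agree on $C_y$ with an affine function. If $v,w,y$ are orthonormal, the field $\xi(x)=(v\cdot x)\big[(w\cdot x)y-(y\cdot x)w\big]$ lies in $\Xi_2$ and gives the function $(v\cdot x)(w\cdot x)$. These functions span the traceless quadratic forms on $y^\perp$. If all of them were affine on $C_y$, the affine functions on $C_y$ would form an algebra that separates points. This would force $|C_y|\le n$, so the claim holds. Avoiding finitely many proper subspaces, we choose one $\xi\in\Xi_2$ that works for all $y\in D$.

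Put $X_\sigma:=\{x\oplus\sigma\xi(x):x\in C\}$. Suppose that, along a sequence $0<\sigma\to0$, there are points whose inner products with $X_\sigma$ are all at most $\beta$. By Lemma \ref{holes} we may assume that they have the form $y\oplus v$, with $y\in D$ fixed and $v\to0$. Let $(\sigma_0,v_0)\ne0$ be a limit point of $(\sigma,v)/(\sigma+|v|)$. Then $v_0\perp y$ and
\[
\sigma_0\,\xi(x)\cdot y+x\cdot v_0\le0,\qquad x\in C_y .
\]
The left-hand side has average zero, so it vanishes on $C_y$. The choice of $\xi$ gives $\sigma_0=0$, and the $2$-design property then gives $v_0=0$. This is a contradiction.

Hence, for small $\sigma>0$, the covering radius of $X_\sigma$ is $\arccos\beta'$ with $\beta'>\beta$. For positive $h$ we have $m_h(X_\sigma)\ge h(\beta')/N$ and $m_h(C)\le h(\beta)$. This proves the assertion for large $\lambda$ and $s$.

Finally, let $C$ have strength $3$, so that $N\in\{16,100,112,162\}$. By \cite[Theorem 1.9]{Pairs}, every $3$-design $X$ satisfies $m_h(X)\ge m_h(C)$. Equality requires a point $y$ with $|x\cdot y|=1/\sqrt n$ for all $x\in X$. A tight frame of unit vectors together with its negative is a $3$-design, so it suffices to find such a frame of $N/2$ vectors that admits no such $y$. Recall that unit tight frames in $\R^n$ exist in every size at least $n$.

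In the three larger cases $N/2\ge2n$. Take the union of an orthonormal basis and a tight frame of $N/2-n$ unit vectors. Each part admits finitely many points $y$, and a generic rotation of the second part makes these two finite sets disjoint.

For $N=16$, let $w_1,\dots,w_8\in\R^3$ consist of an orthonormal basis and a generically rotated tight frame of five unit vectors. Then no signed sum of the $w_i$ vanishes. Their Gram matrix is $\frac83M$, where $M$ is a projection, and $\frac85(I-M)$ is the Gram matrix of a unit tight frame $x_1,\dots,x_8$ in $\R^5$. Every $y$ satisfies $\sum_i(x_i\cdot y)w_i=0$, so the numbers $|x_i\cdot y|$ cannot all equal $1/\sqrt5$.
\end{proof}

\section{A PULB-optimal code without a polar partner}\label{counter}

The proof of Theorem \ref{main} used both directions of polar duality. In \cite{Pairs} a code is called PULB-optimal if it attains the polarization universal lower bound for its design strength. Conjecture 1.17 of that paper predicts that the second direction is then automatic: if the set $D$ of minima of such a code $C$ does not lie in a hyperplane, then $(C,D)$ should be a PULB-optimal pair. In particular, the points of $C$ should minimize $u_h(\cdot,D)$ for every $h$.

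\begin{proposition}
This conjecture fails for the $12$-point code
\[
C=\big\{\pm\tfrac{\sqrt3}2e_i\pm\tfrac12e_4:\ i=1,2,3\big\}\subset\Sp^3 .
\]
\end{proposition}

\begin{proof}
The code is antipodal and its matrix of second moments is $I/4$, so it is a $3$-design. The zeros of $P_2$ are $\pm1/2$. A point $y$ has only these inner products with $C$ exactly when $y_iy_4=0$ and $3y_i^2+y_4^2=1$ for $i=1,2,3$. By \cite[Theorem 1.9]{Pairs}, $C$ is therefore PULB-optimal, and its set of minima is
\[
D=\{\pm e_4\}\cup\big\{\tfrac1{\sqrt3}(\pm1,\pm1,\pm1,0)\big\}.
\]
This set does not lie in a hyperplane. For $h(t)=e^{\lambda t}$ we have
\[
u_h(x,D)=1+\frac{\lambda^2}{30}\,(4-x_4^2)+O(\lambda^4).
\]
For small $\lambda$ this is smaller at $e_4$ than at any point of $C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABE} G. Ambrus, K. Ball, T. Erd\'elyi, Chebyshev constants for the unit circle, {\it Bull. London Math. Soc.} 45 (2013), 236--248.

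\bibitem{Ban} E. Bannai, Rigid spherical $t$-designs and a theorem of Y. Hong, {\it J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 34 (1987), 485--489.

\bibitem{BS} E. Bannai, N. J. A. Sloane, Uniqueness of certain spherical codes, {\it Canad. J. Math.} 33 (1981), 437--449.

\bibitem{B-simplex} S. V. Borodachov, Polarization problem on a higher-dimensional sphere for a simplex, {\it Discrete Comput. Geom.} 67 (2022), 525--542.

\bibitem{B-minmax} S. V. Borodachov, Min-max polarization for certain classes of sharp configurations on the sphere, arXiv:2203.13756.

\bibitem{Pairs} S. V. Borodachov, P. G. Boyvalenkov, P. D. Dragnev, D. P. Hardin, E. B. Saff, M. M. Stoyanova, Universal polar dual pairs of spherical codes found in $E_8$ and the Leech lattice, arXiv:2512.25037.

\bibitem{BHS} S. V. Borodachov, D. P. Hardin, E. B. Saff, {\it Discrete Energy on Rectifiable Sets}, Springer, 2019.

\bibitem{BDHSS-JMAA} P. G. Boyvalenkov, P. D. Dragnev, D. P. Hardin, E. B. Saff, M. M. Stoyanova, On polarization of spherical codes and designs, arXiv:2207.08807.

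\bibitem{BDHSS-Sharp} P. G. Boyvalenkov, P. D. Dragnev, D. P. Hardin, E. B. Saff, M. M. Stoyanova, Universal minima of discrete potentials for sharp spherical codes, arXiv:2211.00092.

\bibitem{CK} H. Cohn, A. Kumar, Universally optimal distribution of points on spheres, {\it J. Amer. Math. Soc.} 20 (2007), 99--148.

\bibitem{CS} J. H. Conway, N. J. A. Sloane, {\it Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{DGS} P. Delsarte, J.-M. Goethals, J. J. Seidel, Spherical codes and designs, {\it Geom. Dedicata} 6 (1977), 363--388.

\bibitem{DSV} M. Dutour Sikiri\'c, A. Sch\"urmann, F. Vallentin, Inhomogeneous extreme forms, {\it Ann. Inst. Fourier} 62 (2012), 2227--2255.

\bibitem{FL} G. Fazekas, V. I. Levenshtein, On upper bounds for code distance and covering radius of designs in polynomial metric spaces, {\it J. Combin. Theory Ser. A} 70 (1995), 267--288.

\bibitem{GS} J.-M. Goethals, J. J. Seidel, Cubature formulae, polytopes, and spherical designs, in {\it The Geometric Vein}, Springer, 1981, 203--218.

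\bibitem{HKS} D. P. Hardin, A. P. Kendall, E. B. Saff, Polarization optimality of equally spaced points on the circle for discrete potentials, {\it Discrete Comput. Geom.} 50 (2013), 236--243.

\bibitem{SV} A. Sch\"urmann, F. Vallentin, Local covering optimality of lattices: Leech lattice versus root lattice $E_8$, {\it Int. Math. Res. Not.} 2005, no. 32, 1937--1955.

\bibitem{Sto} K. B. Stolarsky, The sum of the distances to certain pointsets on the unit circle, {\it Pacific J. Math.} 59 (1975), 241--251.

\end{thebibliography}

\end{document}
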